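\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=cyan]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\p}{\partial}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\jp}[1]{\langle #1\rangle}
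\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}
\title{Global shock-free supersonic Euler-Poisson flows\\ in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that uniform supersonic flows of the three-dimensional steady Euler-Poisson system are structurally stable over an infinite distance. For every Mach number $M>1$ and all small compactly supported perturbations of a plane wall and of the ion density, there is a unique classical supersonic flow near the uniform one with no waves coming from upstream. The same holds in the whole space. The disturbance decays at the optimal rate $|x|^{-1}$ and forms an oscillatory wake in the Mach cone, whose profile we determine. In contrast, we show that the Euler flow over a bump of height $\varepsilon$ cannot remain classical and close to the uniform flow beyond a distance $O(\varepsilon^{-2})$. Thus the electric field removes a breakdown which the geometry would otherwise force. The proof rests on a decomposition of the system into a quasilinear Klein-Gordon equation, with the flow direction as time, and a div-curl system which is nonlocal in that time.
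\end{abstract}

\begin{center}
\begin{minipage}{5.5in}
Mathematics Subject Classifications 2020: 35B40, 35L72, 35M32, 35Q35, 76J20.\\
Key words: steady Euler-Poisson system, supersonic flows, global existence, Klein-Gordon equation, plasma wake.
\end{minipage}
\end{center}

\section{Introduction}

An electron gas moving through a fixed background of ions is described by the Euler-Poisson system. Its steady solutions satisfy
\begin{equation}\label{EP}
\begin{cases}
\dv(\rho\bu)=0,\\
\dv(\rho\bu\otimes\bu)+\nabla p=\rho\nabla\Phi,\\
\dv(\rho\mathcal{E}\bu+p\bu)=\rho\bu\cdot\nabla\Phi,\\
\Delta\Phi=\rho-b(x).
\end{cases}
\end{equation}
The unknowns are the density $\rho$, the velocity $\bu$, the entropy $S$ and the electric potential $\Phi$, while the ion density $b>0$ is given. For a polytropic gas with exponent $\gamma>1$, the pressure, the total energy and the sound speed are
\[
p=e^S\rho^\gamma,\qquad \mathcal{E}=\frac{|\bu|^2}{2}+\frac{p}{(\gamma-1)\rho},\qquad c=\sqrt{\gamma p/\rho}.
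\]
We study \eqref{EP} in three dimensions in the supersonic regime $|\bu|>c$. There the fluid equations are hyperbolic in the direction of the flow, but the Poisson equation lets every point influence every other one.

Multi-dimensional subsonic solutions were constructed in \cite{DM,BDX1,BDX2,Weng}, and their global uniqueness is studied in \cite{BDX4}. For transonic flows we refer to \cite{LX,LRXX} on one-dimensional shocks and to \cite{BDX3} on smooth transitions.

The multi-dimensional supersonic theory begins with Bae, Duan, Xiao and Xie \cite{BDXX}, who proved structural stability in two-dimensional flat nozzles. It has been extended to three-dimensional cylinders \cite{BP1,BP2} and to divergent and cylindrical geometries \cite{DWX,Park,WZ}. Xing and Zhang \cite{XZ} treated flows with vorticity in convergent nozzles, and read their result as evidence that the electric field offsets the destabilizing effect of the geometry. All of these theorems concern a bounded stretch of the flow. Over a bounded stretch, however, small smooth perturbations of supersonic \emph{Euler} flows stay smooth as well. The real effect of a compressive wall appears far downstream, where the waves it emits steepen into shocks; see \cite{CF} for plane flows and \cite{DXY} for a recent result on shock formation in three dimensions. This raises the question whether the electric field can keep a supersonic flow smooth over an infinite distance.

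We show that it can. Theorem \ref{thm1} gives a global classical supersonic solution of \eqref{EP} past any small localized deformation of a plane wall and any small localized charge, together with its uniqueness and its far field. Theorem \ref{thm2} shows that, for the same incoming flow and an arbitrarily low bump, the Euler system has no such solution. To our knowledge, Theorem \ref{thm1} is the first structural stability theorem for multi-dimensional supersonic Euler-Poisson flows in a domain of infinite length. It also gives a nonlinear justification of the wake behind a fast charge in a plasma, which is known from the linear theory of Pines and Bohm \cite{PB}.

The mechanism is dispersion. For the time-dependent system, Guo \cite{Guo} found that the Klein-Gordon structure of plasma oscillations yields global small irrotational solutions; see \cite{IP,LW} for two dimensions and \cite{GHZ} for one. In the steady problem the enthalpy solves a quasilinear Klein-Gordon equation in $1+2$ dimensions, with the flow direction as time. Quadratic terms are critical in this dimension. For local equations they are handled by vector fields \cite{Kl} and normal forms \cite{Sh}, see \cite{OTT}. We use the algebraic normal form developed in \cite{Ko,Su}, as presented in \cite{KOS}.

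The steady problem is not a Cauchy problem, and these results do not apply to it. The velocity appears in the principal coefficients and is recovered from the enthalpy by a singular integral in all three variables. It therefore depends on the entire future, and the disturbance reaches upstream infinity. There is no initial time and no continuation argument. We work instead in weighted $L^2$ spaces on the whole domain. Singular integrals on $\R^3$ tolerate the weight $\jp{x}^a$ for $|a|<\frac32$, while our proof of sharp decay for the retarded Klein-Gordon solution needs a source with $a>\frac54$. The normal form puts the source between these two exponents. The decay estimate also gives a gain upstream, which allows the highest-order energy estimate to start from upstream infinity.

Section 2 states the problem and the theorems. Section 3 contains the decomposition of the system and the linear theory, whose main result is Proposition \ref{prop}. Theorem \ref{thm1} is proved by iteration in Section 4, and Theorem \ref{thm2} is proved in Section 5.

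\section{The nonlinear problem and main results}

Suppose first that $b$ is a constant $b_0>0$. Then any constant state with density $b_0$ solves \eqref{EP}. Let $c_0$ be its sound speed. We measure $\rho$, $\bu$, $\Phi$, $x$ in the units $b_0$, $c_0$, $c_0^2$, $c_0b_0^{-1/2}$. This leaves \eqref{EP} unchanged and makes $b_0=c_0=1$.

\begin{definition}
For $M>1$, the \emph{background solution} with Mach number $M$ is
\[
(\rho,\bu,S,\Phi)=(1,M\be_1,S_0,0),\qquad e^{S_0}=1/\gamma .
\]
We put $\ell=\sqrt{M^2-1}$.
\end{definition}

Fix $R_0\ge1$. Let $\beta\in C_c^\infty(\R^3)$ and $f\in C_c^\infty(\R^2)$ be supported in the open balls of radius $R_0$ about the origin. We take $b=1+\beta$ and consider the two domains
\[
\Omega=\Omega_f:=\{x\in\R^3:\ x_3>f(x_1,x_2)\}\qquad\text{and}\qquad\Omega=\R^3 .
\]
They are treated together. When $\Omega=\R^3$, we set $f=0$ and all statements about the wall are to be omitted. Write $\jp{x}=(1+|x|^2)^{1/2}$, $s_-=\max\{-s,0\}$, and
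\[
\|w\|_{(k)}=\sum_{|\alpha|\le k}\sup_{x\in\Omega}\ \jp{x}\jp{(x_1)_-}^{1/10}|\p^\alpha w(x)|.
\]

\begin{problem}\label{pro}
Find a solution of \eqref{EP} which is supersonic in $\overline\Omega$, satisfies the slip and insulation conditions
\begin{equation}\label{BC}
\bu\cdot\bn=0,\qquad \nabla\Phi\cdot\bn=0\qquad\text{on }\p\Omega,
\end{equation}
where $\bn$ is the normal, and has $\|(\rho-1,\bu-M\be_1,S-S_0,\Phi)\|_{(2)}<\infty$.
\end{problem}

The factor $\jp{(x_1)_-}^{1/10}$ is a radiation condition. It excludes plasma waves arriving from upstream, which decay only like $|x|^{-1}$. For an integer $K\ge12$, the size of the data is measured by
\[
\sigma=\|\beta\|_{C^{2K+2}}+\|f\|_{C^{2K+2}} .
\]
To describe the far field, define a compactly supported measure on $\R^3$ by
\[
d\mathfrak m=\begin{cases}\beta(x)\,dx,&\Omega=\R^3,\\
\big(\beta(x_1,x_2,|x_3|)+2M^2\,\p_1^2f(x_1,x_2)\,\delta_0(x_3)\big)dx,&\Omega=\Omega_f,\end{cases}
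\]
where $\delta_0$ is the Dirac mass.

\begin{theorem}\label{thm1}
Let $\gamma>1$, $M>1$, $R_0\ge1$ and $K\ge12$. There are positive constants $\sigma_*,\kappa_*,C_*$, depending only on these numbers, such that the following holds if $\sigma\le\sigma_*$.
\begin{enumerate}
\item[\rm(i)] Problem \ref{pro} has a solution in $C^K(\overline\Omega)$. It is isentropic and irrotational, and
\begin{equation}\label{main}
\|(\rho-1,\bu-M\be_1,\Phi)\|_{(K)}\le C_*\sigma,\qquad |\bu|^2-c^2\ge \ell^2/2\quad\text{in }\overline\Omega .
\end{equation}
\item[\rm(ii)] It is the only $C^2(\overline\Omega)$ solution of \eqref{EP} and \eqref{BC} with $\|(\rho-1,\bu-M\be_1,S-S_0,\Phi)\|_{(2)}\le\kappa_*$.
\item[\rm(iii)] Put $t=x_1/\ell$, $y=(x_2,x_3)$ and $\varrho=(t^2-|y|^2)^{1/2}$. There is a bounded continuous function $\mathcal A:\R^2\to\mathbb C$ such that, for every $\theta\in(0,1)$,
\begin{equation}\label{wake}
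\rho(x)-1=\frac1{2\pi\varrho}\operatorname{Re}\big(e^{i\varrho}\mathcal A(y/\varrho)\big)+o(t^{-1})
\end{equation}
as $t\to+\infty$, uniformly in $\Omega\cap\{|y|\le\theta t\}$. Moreover,
\begin{equation}\label{amp}
\sup_{\eta\in\R^2}\Big|\mathcal A(\eta)-\frac1\ell\int e^{-i\jp{\eta}x_1/\ell+i\eta\cdot y}\,d\mathfrak m\Big|\le C_*\sigma^2 .
\end{equation}
\end{enumerate}
\end{theorem}

The Euler system consists of the first three equations of \eqref{EP} with $\Phi\equiv0$. It has the same background solution.

\begin{theorem}\label{thm2}
Let $\gamma>1$ and $M>1$. Let $f_0\in C_c^\infty(\R^2)$ be supported in the open ball of radius $R_0$, with $f_0\ge0$ and $f_0\not\equiv0$. There are $\varepsilon_*,L_*>0$ such that for $0<\varepsilon\le\varepsilon_*$ the steady Euler system has no $C^2$ solution in
\[
\overline{\Omega_{\varepsilon f_0}}\cap\{x_1\le L_*\varepsilon^{-2}\}
\]
which equals the background solution for $x_1\le-R_0$ and satisfies $\rho>0$, $|\bu-M\be_1|\le\varepsilon_*$, and $\bu\cdot\bn=0$ on the wall.
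\end{theorem}

\begin{remark}
No symmetry, sign or neutrality condition is imposed in Theorem \ref{thm1}. The rate $|x|^{-1}$ is optimal. Indeed, let $\beta=0$ and $f=\varepsilon f_0$ with $f_0\not\equiv0$. The integral in \eqref{amp} is then a nonvanishing multiple of the analytic function $\hat f$, evaluated on a set with nonempty interior. Hence $\mathcal A\not\equiv0$ for small $\varepsilon>0$.
\end{remark}

\begin{remark}
Irrotationality is not assumed in Theorem \ref{thm1}(ii); it follows from the uniform upstream state. Our proof needs dispersion in two transverse directions. It does not cover plane flows, nozzles of bounded cross-section, or incoming flows with vorticity, for which \cite{BDXX,BP2,XZ} give results on bounded domains.
\end{remark}

\section{The linearized problem}

In this section we split \eqref{EP} into a hyperbolic and an elliptic part and solve the linearized system on the whole domain. Here and in Section 4, constants depend only on $\gamma,M,R_0,K$ and on the fixed parameters of each lemma.

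\subsection{The Klein-Gordon-div-curl decomposition}

For $S=S_0$, we use the enthalpy $h=(\rho^{\gamma-1}-1)/(\gamma-1)$ as unknown. Then
\begin{equation}\label{rhoh}
c^2=1+(\gamma-1)h,\qquad \rho=1+h+\tfrac{2-\gamma}2h^2+O(h^3),\qquad dp=\rho\,dh .
\end{equation}

\begin{lemma}\label{irrot}
Consider a $C^2$ solution of the first three equations of \eqref{EP} with $\rho>0$, $|\bu-M\be_1|\le M/2$, and $\bu\cdot\bn=0$ on the wall. Suppose that $(\rho-1,\bu-M\be_1,\nabla\bu,S-S_0,\Phi)\to0$ uniformly as $x_1\to-\infty$. Then
\begin{equation}\label{Bern}
S=S_0,\qquad \curl\bu=0,\qquad \Phi=h+\tfrac12(|\bu|^2-M^2).
\end{equation}
\end{lemma}

\begin{proof}
Every streamline can be followed back to $x_1=-\infty$. The functions $S$ and $\mathcal E+p/\rho-\Phi$ are constant on streamlines, hence constant. The momentum equation now reads $\bu\times\curl\bu=0$, so $\curl\bu=\lambda\rho\bu$ with $\lambda\in C^1$. Taking the divergence gives $\bu\cdot\nabla\lambda=0$. Since $\lambda\to0$ upstream, $\lambda=0$.
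\end{proof}

Conversely, \eqref{Bern} and the continuity equation imply the momentum and energy equations. They also give $\dv\bu=-c^{-2}\bu\cdot\nabla h$ and $\Delta\Phi=\Delta h+\bu\cdot\nabla\dv\bu+|\nabla\bu|^2$. Under \eqref{Bern}, the system \eqref{EP} is therefore equivalent to
\begin{equation}\label{KG}
\bu\cdot\nabla\big(c^{-2}\bu\cdot\nabla h\big)-\Delta h+\rho-1=\beta+|\nabla\bu|^2,\qquad \dv(\rho\bu)=0 .
\end{equation}

Next we flatten the wall. Fix $\zeta\in C_c^\infty(-1,1)$ with $\zeta=1$ near $0$, and set
\[
x=\Theta(z)=z+\zeta(z_3)\big(-z_3\p_1f,\,-z_3\p_2f,\,f\big),\qquad f=f(z_1,z_2).
\]
For small $\sigma$, this is a diffeomorphism from $\DD$ onto $\Omega$, where $\DD=\{z_3>0\}$ or $\DD=\R^3$. It is the identity outside a compact set. On $\Gamma_w=\p\DD$ the vector $\p_3\Theta$ is normal to the wall. Thus the metric $G=(D\Theta)^TD\Theta$ has $G_{13}=G_{23}=0$ on $\Gamma_w$. Let $(G^{ij})=G^{-1}$ and
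\[
U=M\be_1+v=(D\Theta)^T\,\bu\circ\Theta,\qquad u^i=G^{ij}U_j,\qquad W=(h,v).
\]
In the variables $z$ we have $\curl v=0$, the continuity equation is $\p_i(\sqrt{\det G}\,\rho u^i)=0$, and the slip condition is $v_3=0$. On $\Gamma_w$ it follows that $u^3=0$ and $\p_3v_j=\p_jv_3=0$ for $j=1,2$. Since $|\bu|^2=G^{ij}U_iU_j$, the condition $\p_3\Phi=0$ becomes
\begin{equation}\label{psi}
\p_3h=\psi(z,W):=-\tfrac12(\p_3G^{ij})U_iU_j\qquad\text{on }\Gamma_w .
\end{equation}
The principal part of the first equation in \eqref{KG} is $(c^{-2}u^iu^j-G^{ij})\p_i\p_jh$.

From now on we use $t=z_1/\ell$ and $y=(z_2,z_3)$ as coordinates, and write $z=(t,y)$ and $\p_0=\p_t$. Greek indices $\mu,\nu,\lambda$ run over $\{0,2,3\}$. The operators $\nabla$, $\dv$, $\curl$, $\Delta$ keep their meaning in the variables $(z_1,z_2,z_3)$. With
\[
\cP=\p_t^2-\Delta_y+1,\qquad \cG(z,W)=\sqrt{\det G}\,\rho\,G^{-1}U-U-Mh\be_1,
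\]
the problem takes the form
\begin{equation}\label{sys}
\begin{cases}
\cP h-g^{\mu\nu}(z,W)\p_\mu\p_\nu h=\cN(z,W,\p W)&\text{in }\DD,\\
\curl v=0,\quad \dv\big(v+Mh\be_1+\cG(z,W)\big)=0&\text{in }\DD,\\
\p_3h=\psi(z,W),\quad v_3=0&\text{on }\Gamma_w,
\end{cases}
\end{equation}
with $g$ symmetric. The following properties hold for $(W,\p W)$ in a fixed neighborhood of $0$.
\begin{enumerate}
\item[(S1)] We have $g=g_0(W)+g_*$, $\cN=\cN_0(W,\p W)+\cN_*$ and $\cG=\cG_0(W)+\cG_*$, where the index $0$ denotes the expression for $\beta=f=0$. The functions $g_0,\cN_0,\cG_0$ are smooth, $g_0(0)=0$, and $\cN_0,\cG_0$ vanish to second order at $0$.
\item[(S2)] The functions $g_*,\cN_*,\cG_*,\psi$ are smooth and are $O(\sigma)$ in $C^{2K-1}$. They vanish for $z$ outside a fixed closed ball $B_*$ centered at the origin.
\item[(S3)] On $\Gamma_w$, if $v_3=0$, then $g^{03}=g^{23}=0$ and $\cG_3=0$.
\item[(S4)] The expressions with index $0$ are equivariant under the reflection $z_3\mapsto-z_3$, $v_3\mapsto-v_3$.
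\end{enumerate}
Here (S1) and (S4) follow from \eqref{rhoh} and \eqref{KG}. Property (S2) holds because $z$ enters only through $G$, $\p G$ and $\beta\circ\Theta$. Property (S3) follows from $u^3=G^{13}=G^{23}=0$ on $\Gamma_w$.

\subsection{The linearized hyperbolic-elliptic system}

Let $Z$ stand for any of the six vector fields
\[
\p_0,\quad\p_2,\quad\p_3,\quad L_2=z_2\p_t+t\p_2,\quad L_3=z_3\p_t+t\p_3,\quad z_2\p_3-z_3\p_2 .
\]
They commute with $\cP$ and span a Lie algebra in which the translations form an ideal. Set
\[
\delta=\tfrac1{20},\qquad N=2K-2,\qquad \mathfrak w(z)=\jp{z}\jp{t_-}^{2\delta}.
\]
For functions on $\DD$ or on $\R^3$, define
\begin{align*}
\|w\|_{H^k_a}&=\sum_{|\alpha|\le k}\|\jp{z}^aZ^\alpha w\|_{L^2},&
\|w\|_{C^k_a}&=\sum_{|\alpha|\le k}\|\jp{z}^aZ^\alpha w\|_{L^\infty},\\
\|w\|_{Y^k}&=\sum_{|\alpha|\le k}\|\mathfrak w\jp{z}^{-\frac12-\delta}Z^\alpha w\|_{L^2},&
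\|w\|_{D^k}&=\sum_{|\alpha|\le k}\|\mathfrak wZ^\alpha w\|_{L^\infty},
\end{align*}
and $X^k=H^k_{-1/2-\delta}$. The symbol $H^k$ without a lower index denotes the usual Sobolev space. Directly from the definitions,
\begin{equation}\label{incl}
D^0\cdot X^0\subset Y^0\subset H^0_{1/2-\delta}\subset X^0,\qquad D^0\cdot D^0\subset C^0_2,\qquad C^0_{3/2-\delta}\subset D^0\subset X^0 .
\end{equation}
The iteration uses the norm
\begin{equation}\label{star}
\|W\|_*=\|(W,\p W)\|_{X^N}+\|W\|_{D^K}+\|\cP W\|_{H^{N-1}_{1/2-\delta}}+\|\cP W\|_{C^8_{2-\delta}} .
\end{equation}
Its last two terms express that all components of $W$, including the velocity, are approximate solutions of the Klein-Gordon equation.

Let $W^e$ be the extension of $W$ to $\R^3$ in which scalars and the first two components of vector fields are even in $z_3$, and third components are odd. If $\DD=\R^3$, then $W^e=W$. We call $W\in C^\infty(\overline\DD)$ \emph{admissible} if $v_3=0$ on $\Gamma_w$ and $W^e$ is smooth in $\R^3\setminus B_*$. Fix a radial function $\chi\in C_c^\infty(2B_*)$ with $\chi=1$ near $B_*$, and write
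\[
w^\sharp=(1-\chi)w^e .
\]
The reflection maps each $Z$ to $\pm Z$. Hence the norms of $w^\sharp$ on $\R^3$ are equivalent to those of $(1-\chi)w$ on $\DD$ whenever $w^e$ is smooth outside $B_*$.

Let $\cT=-\nabla\Delta^{-1}\dv$ on $\R^3$. Given $\bar W$, we denote by $\bar g,\bar\cN,\bar\cG,\bar\psi$ the functions in \eqref{sys} evaluated at $\bar W$. The linearized problem for $W=(h,v)$ is
\begin{equation}\label{lin}
\begin{cases}
\cP h-\bar g^{\mu\nu}\p_\mu\p_\nu h=\bar\cN\ \text{ in }\DD,\qquad \p_3h=\bar\psi\ \text{ on }\Gamma_w,\\
v=\cT(Mh\be_1+\bar\cG)^e\big|_{\DD}.
\end{cases}
\end{equation}

\subsection{A priori estimates for the linearized system}

Throughout, $T$ denotes a Fourier multiplier on $\R^3$ whose symbol is homogeneous of degree zero and smooth away from the origin. The identity and the entries of $\cT$ are examples.

\begin{lemma}\label{CZ}
For functions on $\R^3$,
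\begin{gather}
\|Tw\|_{H^k_a}\le C\|w\|_{H^k_a}\quad(|a|<\tfrac32),\qquad \|Tw\|_{C^k_{2-\delta}}\le C\|w\|_{C^{k+1}_2},\label{CZ1}\\
\|w\|_{C^k_{a+1}}\le C\|w\|_{H^{k+2}_a}\quad(a\in\R).\label{Sob}
\end{gather}
\end{lemma}

\begin{proof}
If $Z=(Az)\cdot\p$ and $T$ has symbol $m$, then $[Z,T]$ has symbol $-(A^T\xi)\cdot\nabla_\xi m$, which is of the same type. So it suffices to take $k=0$. The operator $T$ is a multiple of the identity plus a principal value convolution, with a kernel homogeneous of degree $-3$ and of mean zero on spheres. By Stein's theorem \cite{St}, it is bounded on $L^2(|z|^{2a}dz)$ for $|a|<\frac32$. This gives the first estimate for $a\ge0$, and duality gives it for $a<0$. Splitting the convolution at radius $1$, we also get
\[
|Tw(z)|\le C\|w\|_{C^1_2}\Big(\jp{z}^{-2}+\int_{|z'|>1}|z'|^{-3}\jp{z-z'}^{-2}dz'\Big)\le C\|w\|_{C_2^1}\jp{z}^{-2}\log(2+|z|).
\]

For \eqref{Sob}, it is enough to consider a point $z_0$ with $R=|z_0|\ge1$. At $z_0$ the three homogeneous fields span a plane, namely the Lorentz orthogonal complement of $z_0$. By compactness of the sphere, we can choose two of them, $Z'$ and $Z''$, and a coordinate vector $e$ with $|\det(Z'(z_0),Z''(z_0),e)|\ge R^2/C$. Using the flows of $Z'$ and $Z''$, define
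\[
\Xi(s)=e^{s_1Z'}e^{s_2Z''}(z_0+s_3e).
\]
By scaling and the inverse function theorem, there is a ball $|s|\le s_0$, independent of $z_0$, which $\Xi$ maps injectively into $\{|z-z_0|\le R/2\}$ with Jacobian comparable to $R^2$. Each $\p_{s_j}$ corresponds to a combination of the fields $Z$ whose coefficients are smooth functions of $s$ alone, because these fields span a Lie algebra. The embedding $H^2\subset L^\infty$, applied to $w\circ\Xi$, gives
\[
|w(z_0)|\le CR^{-1}\sum_{|\alpha|\le2}\|Z^\alpha w\|_{L^2(|z-z_0|\le R/2)} .\qedhere
\]
\end{proof}

\begin{lemma}\label{compact}
Let $F\in C^\infty(\overline\DD)$ be a vector field supported in $2B_*$, with $F_3=0$ on $\Gamma_w$. Then $w=\cT F^e|_{\DD}$ belongs to $C^\infty(\overline\DD)$, $w_3=0$ on $\Gamma_w$, and $\|w\|_*\le C\|F\|_{H^{N+1}(\DD)}$.
\end{lemma}

\begin{proof}
Since $F_3=0$ on $\Gamma_w$, both $F^e$ and $\cT F^e$ lie in $H^1(\R^3)$. The third component of $\cT F^e$ is odd, so its trace vanishes. Tangential derivatives commute with $\cT$ and with the extension, and $\cT$ is bounded on $L^2$. Normal derivatives are recovered successively from $\curl w=0$ and $\dv w=-\dv F$. Thus $\|w\|_{H^k(\DD)}\le C_k\|F\|_{H^k(\DD)}$ for all $k$. Outside $3B_*$, the kernel of $\cT$ gives $|\p^\alpha w|\le C_\alpha|z|^{-3-|\alpha|}\|F\|_{L^2}$. These bounds and the Sobolev embedding control each term in \eqref{star}.
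\end{proof}

The next estimate starts from upstream infinity.

\begin{lemma}\label{energy}
There is $\kappa_1>0$ with the following property. Let $g^{\mu\nu}(z)$ be symmetric and Lipschitz, with $|g|+|\p g|\le\kappa_1\jp{z}^{-1}$ in $\DD$ and $g^{03}=g^{23}=0$ on $\Gamma_w$. Put $\mathcal L=\cP-g^{\mu\nu}\p_\mu\p_\nu$. Let $w\in H^2_{\rm loc}(\overline\DD)$ satisfy $|w|+|\p w|=O(|t|^{-1-2\delta})$ as $t\to-\infty$, uniformly in $y$, and let $\p_3w|_{\Gamma_w}$ be supported in $B_*$. Then
\[
\|(w,\p w)\|_{X^0}\le C\big(\|\mathcal Lw\|_{Y^0}+\|\p_3w\|_{H^{1/2}(\Gamma_w)}\big).
\]
\end{lemma}

\begin{proof}
By the inverse trace theorem there is $\Psi$, supported in $2B_*$, with $\p_3\Psi=\p_3w$ on $\Gamma_w$ and $\|\Psi\|_{H^2}\le C\|\p_3w\|_{H^{1/2}(\Gamma_w)}$. After subtracting $\Psi$, we may assume $\p_3w=0$ on $\Gamma_w$. Write $\mathcal L=A^{\mu\nu}\p_\mu\p_\nu+1$ and
\[
J^\mu=A^{\mu\nu}\p_\nu w\,\p_0w-\tfrac12\delta^\mu_0\big(A^{\nu\lambda}\p_\nu w\,\p_\lambda w-w^2\big).
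\]
Then $\p_\mu J^\mu=\mathcal Lw\,\p_0w+O(|\p g||\p w|^2)$, and $J^3=0$ on $\Gamma_w$. For small $\kappa_1$, the density $J^0$ is comparable to $w^2+|\p w|^2$, and $|(J^2,J^3)|\le2J^0$.

Fix $\tau$, and let $e(t)$ be the integral of $J^0$ over the section at time $t$ of $\DD\cap\{|y|\le2(\tau-t)\}$. The flux through the lateral boundary has a favorable sign, so
\[
e'\le C\|\mathcal Lw(t)\|_{L^2_y}\,e^{1/2}+C\kappa_1\jp{t}^{-1}e .
\]
The multiplier $\omega(t)=(\jp{t}+t)^{-2\delta}$ satisfies $\omega'=-2\delta\jp{t}^{-1}\omega$. For small $\kappa_1$ we obtain
\[
(\omega e)'+\delta\omega\jp{t}^{-1}e\le C\omega\jp{t}\|\mathcal Lw(t)\|_{L^2_y}^2 .
\]
As $t\to-\infty$, we have $\omega=O(|t|^{2\delta})$ and $e=O(|t|^{-4\delta})$, so $\omega e\to0$. Integrate over $(-\infty,\tau)$ and let $\tau\to\infty$. The lemma follows, since $\jp{z}^{-1-2\delta}\le C\omega\jp{t}^{-1}$ and $\omega\jp{t}\le C\jp{z}^{1-2\delta}\jp{t_-}^{4\delta}$.
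\end{proof}

Let $\Lambda=(1-\Delta_y)^{1/2}$. Define the retarded solution operator of $\cP$ and a restricted Fourier transform by
\[
\sE F(t)=\int_{-\infty}^t\frac{\sin((t-s)\Lambda)}{\Lambda}F(s)\,ds,\qquad
\widetilde F(\eta)=\iint e^{-i\jp{\eta}t+i\eta\cdot y}F(t,y)\,dt\,dy .
\]
The following lemma takes the place of Georgiev's decay estimate \cite{Ge} for the Cauchy problem. Its exponent $\frac75=\frac32-2\delta$ lies in the range of \eqref{CZ1}.

\begin{lemma}\label{decay}
{\rm(i)} On $\R^3$, we have $\|T\sE F\|_{D^k}\le C\|F\|_{H^{k+4}_{7/5}}$.

{\rm(ii)} The map $F\mapsto\widetilde F$ extends continuously from $H^4_{7/5}$ to the bounded continuous functions. For real $F\in H^4_{7/5}$ and $\theta\in(0,1)$,
\[
\sE F=\frac{1}{2\pi\varrho}\operatorname{Re}\big(e^{i\varrho}\widetilde F(y/\varrho)\big)+o(t^{-1})\qquad\text{as }t\to+\infty,\ \text{uniformly for }|y|\le\theta t .
\]
\end{lemma}

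\begin{proof}
By density we may assume that $F\in C_c^\infty(\R^3)$ and that $F$ is real.

\textbf{Step 1: Free waves.} We use the dispersive estimate on $\R^2$,
\begin{equation}\label{disp}
\|m(D_y)e^{it\Lambda}\phi\|_{L^\infty}\le C\jp{t}^{-1}\|\phi\|_{L^1}\qquad\text{for symbols $m$ of order $-3$},
\end{equation}
where $D_y=-i\p_y$. It is the sum of the standard kernel bounds $C2^{2j}\jp{t}^{-1}$ for $e^{it\Lambda}$ at frequencies $\jp{\xi}\simeq2^j$; see \cite{MSW} and \cite[Section 7.2]{Ho}. For $k=2,3$, the commutator $[z_k,\Lambda^{-3}e^{it\Lambda}]$ has the form $(t\,m_1(D_y)+m_2(D_y))e^{it\Lambda}$ with $m_1,m_2$ of order $-3$. Using \eqref{disp} and $H^3(\R^2)\subset L^\infty$, we find
\begin{equation}\label{free}
\jp{z}\,|\Lambda^{-3}e^{it\Lambda}\phi|\le C\big(\|\phi\|_{L^1}+\|\jp{y}\phi\|_{L^2}\big)\le C\|\phi\|_{L^2}^{1/2}\|\jp{y}^2\phi\|_{L^2}^{1/2}.
\end{equation}
For the last inequality, optimize $\|\phi\|_{L^1}\le CR\|\phi\|_{L^2}+CR^{-1}\||y|^2\phi\|_{L^2}$ in $R$.

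\textbf{Step 2: The profile.} Put $I[F](t)=\int_{-\infty}^te^{-is\Lambda}F(s)\,ds$, so that
\[
\sE F=\operatorname{Im}\big(\Lambda^{-3}e^{it\Lambda}I[\Lambda^2F]\big).
\]
We have $z_ke^{-is\Lambda}=e^{-is\Lambda}(z_k+sD_k\Lambda^{-1})$ and $L_kF=\p_s(z_kF)+isD_kF$. An integration by parts in $s$ gives
\begin{equation}\label{boost}
i\Lambda\big(z_kI[F](t)\big)=I[L_kF](t)-e^{-it\Lambda}\big(z_kF(t)\big).
\end{equation}
Use a dyadic partition of unity to write $\Lambda^2F=\sum_{j\ge0}F_j$, where $F_j$ is supported in $\jp{z}\simeq2^j$. Then
\[
a_j:=\|F_j\|_{H^2_0}\le C2^{-7j/5}\|F\|_{H^4_{7/5}} .
\]
Here $H^2_0$ is the space $H^2_a$ with $a=0$. For all $t$, the Cauchy-Schwarz inequality gives $\|I[Z^\alpha F_j](t)\|_{L^2}\le C2^{j/2}a_j$ for $|\alpha|\le2$. The trace inequality gives $\|Z^\alpha F_j(t)\|_{L^2}\le Ca_j$ for $|\alpha|\le1$. We apply \eqref{boost} twice. Since $[z_k,\Lambda^{-1}]$ is bounded on $L^2$, we get
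\[
\|\jp{y}^2I[F_j](t)\|_{L^2}\le C2^{j/2}a_j+C\sum_{|\alpha|\le1}\|\jp{z}^2Z^\alpha F_j(t)\|_{L^2}\le C2^{2j}a_j .
\]
For $\phi=I[F_j](t)$, the right side of \eqref{free} is therefore at most
\begin{equation}\label{dyad}
C2^{5j/4}a_j\le C2^{-3j/20}\|F\|_{H^4_{7/5}} .
\end{equation}
Moreover, $I[F_j](t)=0$ unless $2^j\ge\jp{t_-}/C$. Summing over $j$ yields
\[
\jp{z}\jp{t_-}^{3/20}|\sE F|\le C\|F\|_{H^4_{7/5}} .
\]
Since $\frac3{20}>2\delta$ and $Z\sE F=\sE ZF$, this proves (i) when $T$ is the identity.

\textbf{Step 3: General $T$.} Let $\sE_r$ be obtained by inserting the factor $e^{-r(t-s)}$, $r>0$, in the definition of $\sE$. It is a bounded Fourier multiplier on $L^2(\R^3)$, so $T\sE_rF=\sE_rTF$. Both $F$ and $TF$ belong to $H^0_{7/5}\subset L^1_tL^2_y$. For any $F'\in L^1_tL^2_y$, dominated convergence shows that $\sE_rF'\to\sE F'$ in $X^0$ as $r\to0$. Hence $T\sE F=\sE TF$, and (i) follows from \eqref{CZ1}.

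\textbf{Step 4: Asymptotics.} Let $\phi=I[F](+\infty)$. This is a Schwartz function with $\hat\phi(-\eta)=\widetilde F(\eta)$. By \eqref{free} and \eqref{dyad}, $\|\widetilde F\|_{L^\infty}\le\|\Lambda^2\phi\|_{L^1}\le C\|F\|_{H^4_{7/5}}$. For large $t$,
\[
\sE F=\operatorname{Im}\frac1{(2\pi)^2}\int e^{i(t\jp{\xi}+y\cdot\xi)}\jp{\xi}^{-1}\hat\phi(\xi)\,d\xi .
\]
The only critical point of the phase is $\xi=-y/\varrho$. There $\jp{\xi}=t/\varrho$, the phase equals $\varrho$, and its Hessian is positive definite with determinant $t^2\jp{\xi}^{-4}$. The stationary phase formula gives (ii) with error $O(t^{-2})$. By (i) and the bound for $\widetilde F$, the formula passes to all of $H^4_{7/5}$ with error $o(t^{-1})$.
\end{proof}

Finally we recall the algebraic normal form \cite{Ko,Su,KOS}. Indices are raised and lowered with the metric $\operatorname{diag}(1,-1,-1)$. Put
\[
Q_0(w_1,w_2)=\p^\mu w_1\,\p_\mu w_2,\qquad Q_{\mu\nu}(w_1,w_2)=\p_\mu w_1\,\p_\nu w_2-\p_\nu w_1\,\p_\mu w_2 .
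\]

\begin{lemma}\label{NF}
Let $F_i=\cP w_i$. Then
\begin{equation}\label{nf}
\begin{split}
3w_1w_2={}&\cP\big(w_1w_2+2Q_0(w_1,w_2)\big)+4Q_{\mu\nu}(\p^\mu w_1,\p^\nu w_2)\\
&+3(F_1w_2+w_1F_2)-4F_1F_2-2Q_0(F_1,w_2)-2Q_0(w_1,F_2).
\end{split}
\end{equation}
Moreover, $Q_{\mu\nu}(w_1,w_2)$ is a finite sum of terms $q(z)\,Z'w_1\,Z''w_2$, where $|Z^\alpha q|\le C_\alpha\jp{z}^{-1}$ for all $\alpha$.
\end{lemma}

\begin{proof}
By the Leibniz rule,
\begin{align*}
\cP(w_1w_2)&=-w_1w_2+2Q_0(w_1,w_2)+F_1w_2+w_1F_2,\\
\cP Q_0(w_1,w_2)&=-Q_0(w_1,w_2)+Q_0(F_1,w_2)+Q_0(w_1,F_2)+2\,\p^\mu\p^\nu w_1\,\p_\mu\p_\nu w_2 .
\end{align*}
Also $\p^\mu\p^\nu w_1\,\p_\mu\p_\nu w_2=(F_1-w_1)(F_2-w_2)-Q_{\mu\nu}(\p^\mu w_1,\p^\nu w_2)$. This gives \eqref{nf}. The fields $Z_{\mu\nu}=z_\mu\p_\nu-z_\nu\p_\mu$, with $\mu\ne\nu$ and lowered indices on $z$, are among the $\pm Z$. They satisfy
\[
z_\lambda Q_{\mu\nu}(w_1,w_2)=Z_{\lambda\mu}w_1\,\p_\nu w_2-Z_{\lambda\nu}w_1\,\p_\mu w_2+\p_\lambda w_1\,Z_{\mu\nu}w_2 .
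\]
Insert this in $Q_{\mu\nu}=\jp{z}^{-2}\big(Q_{\mu\nu}+\sum_\lambda z_\lambda\cdot z_\lambda Q_{\mu\nu}\big)$.
\end{proof}

\begin{proposition}\label{prop}
There are $\kappa_0>0$ and $C_0\ge1$ with the following property. Let $\sigma\le\kappa\le\kappa_0$, and let $\bar W$ be admissible and compactly supported, with $\|\bar W\|_*\le\kappa$. Then \eqref{lin} has a unique smooth solution $W=\mathcal M(\bar W)$ with $h=0$ for $t\ll0$. It is admissible, and
\begin{equation}\label{apriori}
\|W\|_*\le C_0(\sigma+\kappa^2).
\end{equation}
Moreover, on $\R^3$,
\begin{equation}\label{rep}
h^\sharp=\cQ+\sE\big(\cF-[\cP,\chi]h^e\big),\qquad \|\cQ\|_{H^{K+2}_{1/2-\delta}}+\|\cF\|_{H^{K+4}_{7/5}}\le C\kappa^2 .
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1: Solvability.} The functions $\bar g,\bar\cN,\bar\psi$ are smooth and compactly supported, and $|\bar g|+|\p\bar g|\le C\kappa\jp{z}^{-1}$. By (S3), $\p_3$ is a nonzero multiple of the conormal derivative on the time-like boundary $\Gamma_w$. The conormal problem for a second order hyperbolic equation with smooth coefficients, and with smooth data vanishing in the past, has a unique smooth solution vanishing in the past. It also has finite speed of propagation; see \cite{Ik}. This gives $h$.

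Outside $B_*$ we have $\p_3h=0$ on $\Gamma_w$, so $h^e$ is $C^2$ there. By (S4),
\begin{equation}\label{refl}
\mathcal L_0h^e:=\cP h^e-g_0^{\mu\nu}(\bar W^e)\p_\mu\p_\nu h^e=\cN_0(\bar W^e,\p\bar W^e)\qquad\text{in }\R^3\setminus B_* .
\end{equation}
The coefficients and the right side are smooth in this set, and $\Gamma_w$ is noncharacteristic. Hence the jumps of $\p_3^kh^e$ across $\Gamma_w\setminus B_*$ vanish successively, and $h^e$ is smooth outside $B_*$.

In particular, $\cP h^\sharp\in C_c^\infty(\R^3)$ and $h^\sharp=\sE\cP h^\sharp$. Lemma \ref{decay} shows that $h^\sharp\in D^k\subset X^k$ for all $k$. Thus $\|h\|_*$ is finite. The field $F=Mh\be_1+\bar\cG$ has $F_3=0$ on $\Gamma_w$, and $F^e$ is smooth outside $B_*$. Write
\begin{equation}\label{vsplit}
v=\cT(\chi F)^e+M\cT(h^\sharp\be_1)+\cT\bar\cG^\sharp .
\end{equation}
Lemmas \ref{CZ} and \ref{compact}, with interior elliptic regularity outside $B_*$, show that $W$ is admissible. We now set
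\[
\epsilon=\sigma+\kappa^2+\kappa\|h\|_*<\infty
\]
and prove that $\|W\|_*\le C\epsilon$.

\textbf{Step 2: Estimates of the coefficients and sources.} We claim that, for $|\alpha|\le N$,
\begin{gather}
\|\bar\cN\|_{Y^N}+\|\bar\cN\|_{C^{K-2}_2}+\|(\bar\cG,\p\bar\cG)\|_{Y^N}+\|\bar\cG\|_{C^K_2}+\|\bar\psi\|_{H^{N+1}(\DD)}\le C\epsilon,\label{P1}\\
\|[Z^\alpha,\bar g^{\mu\nu}\p_\mu\p_\nu]h\|_{Y^0}+\|\bar g\,\p^2h\|_{Y^{N-1}}+\|\bar g\,\p^2h\|_{C^{K-2}_2}\le C\epsilon .\label{P2}
\end{gather}
By the chain rule, each term is a sum of products of factors $Z^{\alpha'}V$ with bounded coefficients. Here $V$ is $h$ or a component of $\bar W$, and $h$ occurs at most once. Call $|\alpha'|$ the order of the factor. The norm \eqref{star} controls factors of order at most $K$ in $D^0$. It controls in $X^0$ the factors of order at most $N$, and those of order $N+1$ containing a translation. No other factors occur.

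In the $L^2$ norms, any two factors of a product have total order at most $N+2=2K$. So at most one factor has order greater than $K$. In the $L^\infty$ norms, all orders are at most $K$. The products coming from $g_0,\cN_0,\cG_0$ have at least two factors, and \eqref{incl} bounds them by $C\kappa(\kappa+\|h\|_*)$. The remaining products are supported in $B_*$ and have coefficients $O(\sigma)$, so they are bounded by $C\sigma(1+\|h\|_*)$. This proves the claim. The equation for $h$ then gives
\begin{equation}\label{Ph}
\|\cP h\|_{Y^{N-1}}+\|\cP h\|_{C^{K-2}_2}\le C\epsilon .
\end{equation}

\textbf{Step 3: Weighted energy estimates.} Apply Lemma \ref{energy} to $w=\p_0^i\p_2^jh$ with $i+j\le N$. Its Neumann data are bounded in $H^{1/2}(\Gamma_w)$ by $C\|\bar\psi\|_{H^{N+1}(\DD)}$. By \eqref{P1} and \eqref{P2}, $\|(w,\p w)\|_{X^0}\le C\epsilon$. Higher normal derivatives follow by induction from \eqref{Ph} and the identity
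\[
\p_3^2h=\p_0^2h-\p_2^2h+h-\cP h .
\]
Thus all derivatives of $h$ of order at most $N+1$ are $O(\epsilon)$ in $X^0$. In particular,
\begin{equation}\label{loc}
\|h\|_{H^{N+1}(\DD\cap2B_*)}\le C\epsilon .
\end{equation}

The fields $Z$ are not all tangent to the wall, so we use the reflection for them. For $|\alpha|\le N$, let $w=(1-\chi)Z^\alpha h^e$. By \eqref{refl},
\[
\mathcal L_0w=(1-\chi)\big(Z^\alpha\cN_0+[Z^\alpha,g_0^{\mu\nu}\p_\mu\p_\nu]h^e\big)-[\mathcal L_0,\chi]Z^\alpha h^e .
\]
The operator $[\mathcal L_0,\chi]$ has order one and is supported in $2B_*\setminus B_*$. Hence $\|\mathcal L_0w\|_{Y^0}\le C\epsilon$ by \eqref{P1}, \eqref{P2} and \eqref{loc}. Since $\bar W^e$ is Lipschitz on $\R^3$, the whole-space case of Lemma \ref{energy} applies. Together with \eqref{Ph} and \eqref{loc}, it gives
\begin{equation}\label{top}
\|(h^\sharp,\p h^\sharp)\|_{X^N}+\|\cP h^\sharp\|_{H^{N-1}_{1/2-\delta}}+\|\cP h^\sharp\|_{C^9_2}\le C\epsilon .
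\end{equation}

\textbf{Step 4: Sharp decay.} In this step we work on $\R^3\setminus B_*$. By \eqref{refl} and Taylor's formula, $\cP h^e$ is the sum of a cubic remainder and a linear combination, with constant coefficients, of products
\[
w_1w_2=\p^{\alpha_1}V_1\,\p^{\alpha_2}V_2,\qquad|\alpha_1|+|\alpha_2|\le2 .
\]
Here $V_1$ is a component of $\bar W^e$, and $V_2$ is $h^e$ or a component of $\bar W^e$. Applying Lemma \ref{NF} to each product gives
\[
\cP(h^e-\cQ_1)=\cR .
\]
The function $\cQ_1$ is quadratic, with total order at most $4$. The function $\cR$ is a sum of terms of three types:
\begin{enumerate}
\item[(a)] $\p^{\alpha_1}V\,\p^{\alpha_2}\cP V'$, with $\{V,V'\}=\{V_1,V_2\}$ and $|\alpha_1|+|\alpha_2|\le4$. This includes the term $F_1F_2$ in \eqref{nf}.
\item[(b)] $q(z)\,Z^{\alpha_1}V_1\,Z^{\alpha_2}V_2$, with $|\alpha_1|+|\alpha_2|\le6$ and $q$ as in Lemma \ref{NF}.
\item[(c)] Products of three factors, each of order at most $2$, with a smooth function of $(\bar W^e,\p\bar W^e)$ as coefficient.
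\end{enumerate}
Every term contains a factor from $\bar W^e$, so $\cQ_1$ and $\cR$ have bounded support. We claim that
\begin{equation}\label{QR}
\|\cQ_1\|_{H^{K+5}_{1/2-\delta}}+\|\cR\|_{H^{K+4}_{7/5}}\le C\kappa(\kappa+\|h\|_*).
\end{equation}
After differentiation, any two factors in a term of $\cQ_1$, (b) or (c) have total order at most $K+10$. Since $K\ge12$, we have $K+10\le N<2K$. So one factor can be placed in $X^0$ and all others in $D^0$. This puts $\cQ_1$ in $H^{K+5}_{1/2-\delta}$. In (b) and (c), the coefficient $q$ or the third factor supplies one more power $\jp{z}^{-1}$. These terms therefore lie in $H^{K+4}_{3/2-\delta}$.

Differentiating (a) gives products $Z^{\alpha_1}V\,Z^{\alpha_2}\cP V'$ with $|\alpha_1|+|\alpha_2|\le K+8\le N-1$. If $|\alpha_1|\le K$, we use $D^0\cdot H^0_{1/2-\delta}\subset H^0_{3/2-\delta}$. Otherwise $|\alpha_2|\le7$, and we use $X^0\cdot C^0_{2-\delta}\subset H^0_{3/2-2\delta}=H^0_{7/5}$. This proves \eqref{QR}.

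Set $\cQ=(1-\chi)\cQ_1$ and $\cF=(1-\chi)\cR+[\cP,\chi]\cQ_1$. Then $h^\sharp-\cQ$ is smooth on $\R^3$, vanishes for $t\ll0$, and satisfies
\[
\cP(h^\sharp-\cQ)=\cF-[\cP,\chi]h^e\in C_c^\infty(\R^3).
\]
This gives the identity in \eqref{rep}. By Lemmas \ref{CZ} and \ref{decay}, \eqref{incl}, \eqref{loc} and \eqref{QR},
\[
\|Th^\sharp\|_{D^K}\le C\|\cQ\|_{H^{K+2}_{1/2-\delta}}+C\|\cF-[\cP,\chi]h^e\|_{H^{K+4}_{7/5}}\le C\epsilon .
\]

\textbf{Step 5: Conclusion.} The multiplier $T$ commutes with $\p$ and $\cP$. The last estimate, \eqref{top} and \eqref{CZ1} therefore give $\|Th^\sharp\|_*\le C\epsilon$. Similarly, \eqref{P1} and Lemma \ref{CZ} give
\[
\|\cT\bar\cG^\sharp\|_*\le C\|(\bar\cG,\p\bar\cG)\|_{H^N_{1/2-\delta}}+C\|\bar\cG\|_{C^{11}_2}\le C\epsilon .
\]
By \eqref{P1}, \eqref{loc} and Lemma \ref{compact}, also $\|\chi h\|_*+\|\cT(\chi F)^e|_\DD\|_*\le C\epsilon$. In view of \eqref{vsplit},
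\[
\|W\|_*\le C(\sigma+\kappa^2+\kappa\|h\|_*).
\]
For small $\kappa_0$ the last term is absorbed, which proves \eqref{apriori}. The bound in \eqref{rep} now follows from \eqref{QR}.
\end{proof}

\section{Nonlinear stability}

We prove Theorem \ref{thm1}. The iterates are bounded in the norm \eqref{star} and converge in the weaker distance
\[
d(W_1,W_2)=\|W_1-W_2\|_{X^0}+\|\p(W_1-W_2)\|_{X^0}.
\]

\textbf{Step 1: An estimate for differences.} For $i=1,2$, let $W_i$ solve \eqref{lin} with $\bar W=\bar W_i$, where the third velocity component of $\bar W_i$ vanishes on $\Gamma_w$. Assume that these functions are $C^2$ and that
\[
\mathfrak w\,|\p^\alpha W_i|,\ \ \mathfrak w\,|\p^\alpha\bar W_i|\le\kappa\quad\text{for }|\alpha|\le2,\qquad\sigma\le\kappa,
\]
with $\kappa$ small. We claim that
\begin{equation}\label{contr}
d(W_1,W_2)\le C\kappa\,d(\bar W_1,\bar W_2).
\end{equation}
Both sides are finite by \eqref{incl}. Put $w=h_1-h_2$ and $V=\bar W_1-\bar W_2$. By (S1) and (S2),
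\[
|\cP w-\bar g_1^{\mu\nu}\p_\mu\p_\nu w|=|(\bar g_1-\bar g_2)^{\mu\nu}\p_\mu\p_\nu h_2+\bar\cN_1-\bar\cN_2|\le C\kappa\mathfrak w^{-1}(|V|+|\p V|).
\]
Also $\|\p_3w\|_{H^{1/2}(\Gamma_w)}\le C\sigma\,d(\bar W_1,\bar W_2)$. Lemma \ref{energy} gives the bound for $w$.

Next, $v_1-v_2=\cT F^e$, where $F=Mw\be_1+\cG(z,\bar W_1)-\cG(z,\bar W_2)$. We have $\|(F,\p F)\|_{X^0}\le C\kappa\,d(\bar W_1,\bar W_2)$. Since $F_3=0$ on $\Gamma_w$, the same bound holds for $F^e$ on $\R^3$. Now \eqref{CZ1} yields \eqref{contr}.

\textbf{Step 2: Existence.} Let $\chi_n(z)=\chi(2^{-n}z)$. Multiplication by $\chi_n$ preserves admissibility. Uniformly in $n$, we have $|Z^\alpha\chi_n|+\jp{z}|Z^\alpha\p\chi_n|\le C_\alpha$. Thus $[\cP,\chi_n]$ is a first order operator whose coefficients are $O(\jp{z}^{-1})$, together with their $Z$-derivatives. Consequently,
\[
\|\chi_nW\|_*\le C_1\|W\|_*
\]
with $C_1\ge1$ independent of $n$. Define
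\[
W^0=0,\qquad W^{n+1}=\mathcal M(\chi_nW^n).
\]
Take $\kappa=2C_0C_1\sigma$, with $\sigma$ so small that $\kappa\le\kappa_0$ and $\kappa^2\le\sigma$. By induction and Proposition \ref{prop}, each $W^n$ is well defined and admissible, and $\|W^n\|_*\le2C_0\sigma$.

The function $(\chi_n-\chi_{n-1})W^{n-1}$ is supported where $|z|\simeq2^n$. It is $O(\sigma\jp{z}^{-1})$ together with its gradient, so its distance $d$ from $0$ is at most $C\sigma2^{-\delta n}$. Hence \eqref{contr} gives
\[
d(W^{n+1},W^n)\le C\sigma\big(d(W^n,W^{n-1})+\sigma2^{-\delta n}\big).
\]
For small $\sigma$ these distances are summable. So $W^n$ and $\chi_nW^n$ converge in $d$ to the same limit $W$. The sequences are bounded in $H^{N+1}_{\rm loc}(\overline\DD)$, and therefore also converge in $C^K_{\rm loc}(\overline\DD)$. By lower semicontinuity, $\|W\|_*\le2C_0\sigma$.

We pass to the limit in \eqref{lin}, using the boundedness of $\cT$ on $X^0$. This shows that $W$ solves \eqref{sys}. Return to the variables $x$, and define $S$ and $\Phi$ by \eqref{Bern}. By Section 3.1, we obtain a solution of \eqref{EP} and \eqref{BC}. The estimates \eqref{main} follow from $\|W\|_{D^K}\le2C_0\sigma$. This proves (i).

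\textbf{Step 3: Uniqueness.} Consider any solution as in (ii), with $\kappa_*$ small. By Lemma \ref{irrot}, it corresponds to a $C^2$ solution $W$ of \eqref{sys}, with $\mathfrak w|\p^\alpha W|\le C(\kappa_*+\sigma)$ for $|\alpha|\le2$. Put $F=Mh\be_1+\cG(z,W)$. Since $v_3=F_3=0$ on $\Gamma_w$, the field $v^e-\cT F^e$ is curl free and divergence free on $\R^3$. It is thus harmonic, and it belongs to $X^0$. Its mean square over a ball of radius $R$ with fixed center is $O(R^{-2+2\delta})$, so it vanishes.

Hence $W$ solves \eqref{lin} with $\bar W=W$. For small $\kappa_*$ and $\sigma_*$, the estimate \eqref{contr} shows that any two such solutions coincide. We finally reduce $\sigma_*$ so that $C_*\sigma_*\le\kappa_*$. This proves (ii).

\textbf{Step 4: The wake.} The representation \eqref{rep} holds for every iterate, with uniform bounds. Taking weak limits along a subsequence, we obtain \eqref{rep} for the solution itself, with the bound $C\sigma^2$. By \eqref{Sob}, $\cQ=O(\jp{z}^{-3/2+\delta})$. Also $\rho-1=h+O(\jp{z}^{-2})$, and $h=h^\sharp$ outside $2B_*$. Lemma \ref{decay}(ii) now gives \eqref{wake}, with
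\[
\mathcal A=\big(\cF-[\cP,\chi]h^e\big)^{\sim}=-\big([\cP,\chi]h^e\big)^{\sim}+O(\sigma^2).
\]
The exponential in the definition of $\widetilde F$ is annihilated by $\cP$, so $(\cP(\chi h^e))^\sim=0$. In the sense of distributions,
\[
\cP(\chi h^e)=[\cP,\chi]h^e+\chi(\cP h)^e-2\psi\,\delta_0(z_3).
\]
On $\DD\cap2B_*$, \eqref{KG} and \eqref{main} give $\cP h=\beta+O(\sigma^2)$. On $\Gamma_w$ we have $\p_3G^{11}=2\p_1^2f+O(\sigma^2)$, so \eqref{psi} gives $\psi=-M^2\p_1^2f+O(\sigma^2)$. Since $dt\,dy=\ell^{-1}dz_1\,dz_2\,dz_3$, we obtain \eqref{amp}. The proof of Theorem \ref{thm1} is complete. \qed

\section{Breakdown without the electric field}

We prove Theorem \ref{thm2} by an averaging argument in the spirit of Sideris \cite{Si} and Rammaha \cite{Ra}, with exponential test functions as in \cite{YZ}. In this section we use the original variables $x$, and write $y=(x_2,x_3)$, $v=\bu-M\be_1$, $f=\varepsilon f_0$ and $p_0=1/\gamma$. Constants may depend on $f_0$. Suppose that a solution with the stated properties exists for $x_1\le L$, where $L>R_0$. Lemma \ref{irrot}, whose proof uses only backward streamlines, gives
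\begin{equation}\label{EB}
S=S_0,\qquad\curl v=0,\qquad h=-Mv_1-\tfrac12|v|^2 .
\end{equation}

\textbf{Step 1: The support of the disturbance.} The continuity equation reads
\[
\ell^2\p_1v_1-\p_2v_2-\p_3v_3=O(|v||\nabla v|).
\]
Hence $e=\frac12(\ell^2v_1^2+v_2^2+v_3^2)$ satisfies
\[
\p_1e-\p_2(v_1v_2)-\p_3(v_1v_3)=O(|\nabla v|)\,e,\qquad|v_1|\,|(v_2,v_3)|\le e/\ell .
\]
We may assume $f\le1$. A backward cone of slope $1/\ell$ with vertex in the set
\begin{equation}\label{supp}
|y|>R_0+1+(x_1+R_0)/\ell,\qquad x_1\ge-R_0,
\end{equation}
meets only the flat part of the wall before reaching $x_1=-R_0$. There $v_3=0$. Since $\nabla v$ is locally bounded, Gronwall's inequality on such cones shows that $v=0$ in the set \eqref{supp}.

\textbf{Step 2: Two conservation laws.} For a constant $\lambda>0$, set
\[
J^\pm=\rho\bu-M\be_1\pm\ell\,(v_3,0,-v_1)+\lambda\big(\rho v_1\bu+(p-p_0)\be_1\big).
\]
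Conservation of mass, irrotationality and conservation of the first component of momentum give $\dv J^\pm=0$. By \eqref{rhoh} and \eqref{EB},
\begin{align*}
\rho u_1-M&=-\ell^2v_1-\tfrac M2|v|^2-Mv_1^2+\tfrac{2-\gamma}2M^3v_1^2+O(|v|^3),\\
\rho v_1u_1+p-p_0&=-e+O(|v|^3).
\end{align*}
It follows that
\[
\pm\ell J_3^\pm-J_1^\pm=M\Big(\mp\ell v_1v_3+\tfrac12|v|^2+v_1^2-\tfrac{2-\gamma}2M^2v_1^2\Big)+\tfrac\lambda2\big((\ell v_1\pm v_3)^2+v_2^2\big)+O(|v|^3).
\]
The second quadratic form is nonnegative and vanishes only on the line $v_2=0$, $v_3=\mp\ell v_1$. On this line the first form equals $\frac{\gamma+1}2M^3v_1^2$. We can therefore fix $\lambda$ so large that the sum is positive definite.

Let $\phi_\pm=e^{\pm x_3-x_1/\ell}$, $\phi=\phi_++\phi_-$ and $J=\phi_+J^++\phi_-J^-$. If $\varepsilon_*$ is small, there is $c_1>0$ with
\begin{equation}\label{divJ}
\dv J=\frac1\ell\sum_\pm\phi_\pm\big(\pm\ell J^\pm_3-J^\pm_1\big)\ge c_1\phi|v|^2,\qquad|J|\le C\phi|v| .
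\end{equation}

\textbf{Step 3: The flux through the wall.} With the inward normal $\mathbf N=(-\p_1f,-\p_2f,1)$, the slip condition gives
\[
J\cdot\mathbf N=2e^{-x_1/\ell}\Big(\big(M-\lambda(p-p_0)\big)\p_1f\cosh f-\ell(v_1+v_3\p_1f)\sinh f\Big).
\]
Integrating the leading term by parts, we find
\[
\int_{\R^2}J\cdot\mathbf N\,dx_1dx_2=\frac{2M}\ell\int_{\R^2}e^{-x_1/\ell}\sinh f\,dx_1dx_2+O(\varepsilon_*\varepsilon)\ge c_2\varepsilon
\]
for some $c_2>0$, provided that $\varepsilon_*$ is small.

\textbf{Step 4: A differential inequality.} For $R_0\le s\le L$, put
\[
I(s)=c_2\varepsilon+c_1\int_{\Omega_f\cap\{x_1<s\}}\phi|v|^2\,dx .
\]
By Step 1, all the integrals involved are over bounded sets. The divergence theorem, \eqref{divJ} and the Cauchy-Schwarz inequality give
\[
I(s)\le\int_{\Omega_f\cap\{x_1=s\}}J_1\,dy\le C\,I'(s)^{1/2}\Big(\int_{|y|\le s/\ell+C}\phi(s,y)\,dy\Big)^{1/2}\le Cs^{1/4}I'(s)^{1/2}.
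\]
In the last step we used $\int_{|y|\le r}e^{\pm x_3}dy\le Cr^{1/2}e^r$. Hence $-(1/I)'\ge s^{-1/2}/C$. Integrating from $R_0$ to $L$ yields
\[
\sqrt L-\sqrt{R_0}\le\frac C{I(R_0)}\le\frac C{c_2\varepsilon}.
\]
This is impossible for $L=L_*\varepsilon^{-2}$ if $L_*$ is large. Theorem \ref{thm2} follows. \qed

\end{document}
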